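\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ng}{\mathcal{N}_{g_D}^-}

\begin{document}

\title[Contact discontinuities via the streamline map]{Contact discontinuities for 3-D axisymmetric flows in infinitely long cylinders via the streamline map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{asymptotic state, axisymmetric, contact discontinuity, free boundary problem, implicit function theorem, steady Euler system, subsonic, swirl}
\subjclass[2020]{35J66, 35Q31, 35R35, 76N10}

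\begin{abstract}
We give a short proof of a theorem of Bae and Park on subsonic axisymmetric solutions of the steady Euler system with a contact discontinuity, vorticity and swirl in an infinitely long cylinder. Our unknown is the map that takes the entrance position of a streamline to its position downstream. This choice fixes the free boundary, integrates the transport equations, and leaves one second order equation that is regular on the axis. Its linearization is a Laplace equation with a Robin condition. One application of the implicit function theorem then gives both existence and the behavior at far field. The proof needs one derivative less on the entropy and the swirl, and it gives an exponential rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity ${\bf u}$ and pressure $p$ of a steady inviscid flow of ideal polytropic gas in $\R^3$ satisfy the \emph{Euler system}
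\begin{equation}\label{Euler}
\dv(\rho{\bf u})=0,\qquad \dv(\rho{\bf u}\otimes{\bf u})+\nabla p={\bf 0},\qquad \dv(\rho{\bf u}B)=0.
\end{equation}
The adiabatic exponent $\gamma>1$ is fixed throughout. The Bernoulli invariant, the entropy and the sound speed are
\[
B=\frac12|{\bf u}|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}}.
\]

\begin{definition}\label{def-cd}
Let $({\bf u},\rho,p)$, with $\rho>0$, be a $C^1$ solution of \eqref{Euler} on each side of a $C^1$ surface $\Gamma$, continuous up to $\Gamma$ from each side. We call $\Gamma$ a \emph{contact discontinuity} if ${\bf u}$ is tangent to $\Gamma$ on both sides, $p$ is continuous across $\Gamma$, and ${\bf u}$ jumps at every point of $\Gamma$.
\end{definition}

These conditions imply the Rankine--Hugoniot conditions, so such a flow is a weak solution of \eqref{Euler}. We use cylindrical coordinates $(x_1,x_2,x_3)=(x,r\cos\theta,r\sin\theta)$ and write ${\bf u}=u_x{\bf e}_x+u_r{\bf e}_r+u_\theta{\bf e}_\theta$. A flow is \emph{axisymmetric} if $u_x,u_r,u_\theta,\rho,p$ do not depend on $\theta$.

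Bae and Park \cite{BP3} considered a uniform subsonic jet surrounded by gas at rest in an infinitely long cylinder. They proved that the jet and its contact discontinuity persist under small axisymmetric perturbations of the entropy, the swirl and the radial velocity at the entrance, and they described the flow at far field. Our goal is a simpler proof of this theorem.

Subsonic contact discontinuities in planar nozzles were studied in \cite{Bae,BP2,CHWX}. The proof in \cite{BP3} extends the Helmholtz decomposition method of \cite{BP2,BW}. It solves free boundary problems in cut-off domains by three nested fixed point arguments, lets the length tend to infinity, and treats the far field by a separate energy estimate. The same strategy has recently been applied to a two-phase problem \cite{Park} and to a swirling background \cite{BY}. Closest to our approach is the work of Weng and Zhang \cite{WZ} on a cylinder of finite length with prescribed entrance mass flux. They use the modified Lagrangian coordinates of \cite{WXX}, solve a first order system by contraction for each trial boundary, and then locate the boundary by the implicit function theorem, following \cite{CXZ}.

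In this paper, we label each streamline by its entrance point $y\in\R^2$ and solve for its transversal position $Y(x,y)$, disregarding the rotation about the axis. Three observations make the proof short.
\begin{itemize}
\item[(i)] The whole flow is an algebraic function of $Y$, its first derivatives, the entrance data and the entrance mass flux $m(y)$. Only the radial momentum equation remains, and it is regular on the axis when written for the vector $Y$.
\item[(ii)] The mass flux $m$ is unknown, whereas $Y(0,y)=y$ is known. We store $m$ in the entrance value of a single unknown $W$. The linearized problem for $W$ is then a Laplace equation with Neumann and Robin conditions.
\item[(iii)] Functions that converge exponentially as $x\to\infty$ form a Banach algebra. If we solve the problem in this algebra, the far field needs no further analysis.
\end{itemize}

Several ingredients come from earlier work. The use of the height of the streamlines as an unknown goes back to von Mises and Dubreil-Jacotin \cite{DJ}; see \cite{CS} for water waves and \cite{CCF,Bae} for planar compressible flows. Removing the singularity on the axis by passing to a vector Poisson equation is an idea of \cite{BW}. A Robin problem of this kind, a quadratic barrier and reflection at the entrance are all used in \cite{BP3}. We use no result from these papers. The proof relies only on the implicit function theorem and on two facts of linear Schauder theory stated in Section \ref{sec-lin}.

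Section \ref{sec-main} states the problem and the main theorem (Theorem \ref{thm-main}). Section \ref{sec-ref} rewrites the problem in terms of the streamline map and states its solvability as Theorem \ref{thm-W}. Section \ref{sec-lin} solves the linearized problem. Section \ref{sec-proof} proves both theorems and ends with a complement on uniqueness.

\section{Main theorem}\label{sec-main}

Let $\mathcal N:=\{x>0,\ r<1\}$ and $\Gamma_{\rm en}^-:=\{x=0,\ r\le\frac12\}$. Fix positive constants $u_0,\rho_0,p_0$ with $u_0<c_0:=\sqrt{\gamma p_0/\rho_0}$, and set
\[
S_0:=\frac{p_0}{\rho_0^\gamma},\qquad B_0:=\frac{u_0^2}{2}+\frac{\gamma p_0}{(\gamma-1)\rho_0},\qquad \beta^2:=1-\frac{u_0^2}{c_0^2}\in(0,1).
\]
(In \cite{BP3}, $\rho_0,S_0,B_0$ carry the superscript ``$-$''.) The background state is $(u_0{\bf e}_x,\rho_0,p_0)$ for $r<\frac12$ and $({\bf 0},\rho_0^+,p_0)$ for $r>\frac12$, where $\rho_0^+>0$ is a constant. The outer gas stays at rest, and the inner flow solves the following free boundary problem, which is \cite[Problem 2.2]{BP3}.

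\begin{problem}\label{prob}
Given functions $S_{\rm en},\nu_{\rm en},u_r^{\rm en}$ of $r\in[0,\frac12]$, find $g_D:[0,\infty)\to(0,1)$ and a $C^1$ solution $({\bf u},\rho,p)$ of \eqref{Euler} in $\Ng:=\mathcal N\cap\{r<g_D(x)\}$ such that
\begin{itemize}
\item[(a)] $g_D(0)=\frac12$;
\item[(b)] $\rho>0$ and $|{\bf u}|<c$ in $\overline{\Ng}$;
\item[(c)] $S=S_{\rm en}$, $u_\theta=\nu_{\rm en}$ and $u_r=u_r^{\rm en}$ on $\Gamma_{\rm en}^-$;
\item[(d)] $p=p_0$ and ${\bf u}\cdot{\bf n}=0$ on the surface $r=g_D(x)$, where ${\bf n}$ is its unit normal;
\item[(e)] $B\equiv B_0$ in $\overline{\Ng}$.
\end{itemize}
\end{problem}

Fix $\alpha\in(0,1)$. We write $\|\cdot\|_{k,\alpha,\Omega}$ for the usual H\"older norm, and $C^{k,\alpha}(\overline\Omega)$ for the space where it is finite, also when $\Omega$ is unbounded. We assume that $S_{\rm en},\nu_{\rm en},u_r^{\rm en}\in C^{1,\alpha}([0,\frac12])$ and
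\begin{equation}\label{compat}
S_{\rm en}'(0)=\nu_{\rm en}(0)=u_r^{\rm en}(0)=0,\qquad u_r^{\rm en}(\tfrac12)=(u_r^{\rm en})'(\tfrac12)=0,
\end{equation}
and we set
\[
\sigma:=\|S_{\rm en}-S_0\|_{1,\alpha,(0,\frac12)}+\|\nu_{\rm en}\|_{1,\alpha,(0,\frac12)}+\|u_r^{\rm en}\|_{1,\alpha,(0,\frac12)}.
\]

\begin{theorem}\label{thm-main}
There are constants $\sigma_1,C>0$, depending only on $(u_0,\rho_0,p_0)$, $\gamma$ and $\alpha$, such that the following holds whenever \eqref{compat} is satisfied and $\sigma\le\sigma_1$.
\begin{itemize}
\item[(a)] (Existence) Problem \ref{prob} has an axisymmetric solution with
\begin{equation}\label{est-a}
\|g_D-\tfrac12\|_{2,\alpha,\R^+}+\|({\bf u},\rho,p)-(u_0{\bf e}_x,\rho_0,p_0)\|_{1,\alpha,\Ng}\le C\sigma.
\end{equation}
Extended by $({\bf 0},\rho_0^+,p_0)$, it is a weak solution in $\mathcal N$ with the contact discontinuity $r=g_D(x)$.
\item[(b)] (Asymptotic state) For every $L\ge0$, this solution satisfies
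\begin{equation}\label{est-b}
\|u_r\|_{C^1(\overline{\Ng\cap\{x>L\}})}+\Big\|\partial_rp-\frac{\rho u_\theta^2}{r}\Big\|_{C^0(\overline{\Ng\cap\{x>L\}})}\le C\sigma e^{-L},
\end{equation}
where $u_r$ is differentiated as a function of $(x,r)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} contains both parts of \cite[Theorem 2.1]{BP3}. There, $S_{\rm en}-S_0$ and $\nu_{\rm en}$ are small in $C^{2,\alpha}$, $u_r^{\rm en}$ is small in $C^{1,\alpha}$ and vanishes near $r=\frac12$, and the left side of \eqref{est-b} is shown to tend to zero. The conditions at $r=0$ in \eqref{compat} are no restriction, since any axisymmetric solution that is $C^1$ up to the entrance satisfies them; see \cite[Remark 2.1]{BP3}.
\end{remark}

Below, $C$ denotes constants with the dependence stated in Theorem \ref{thm-main}.

\section{Reformulation of Problem \ref{prob} via the streamline map}\label{sec-ref}

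Set $\D:=\{y\in\R^2:|y|<\frac12\}$, $Q:=(0,\infty)\times\D$, $s:=|y|$ and ${\bf e}_s:=y/s$. An $\R^2$-valued map $W$ is a \emph{radial field} if $W=w(x,s){\bf e}_s$, or equivalently if $W(x,Oy)=OW(x,y)$ for all $O\in O(2)$. For a $C^1$ radial field,
\begin{equation}\label{radial}
D_yW=\frac ws\,I+\Big(\partial_sw-\frac ws\Big){\bf e}_s\otimes{\bf e}_s,\qquad \dv_yW=\frac{\partial_s(sw)}{s}.
\end{equation}
Integrating the second identity, we can divide by $s$ without creating a singularity:
\begin{equation}\label{def-M}
\frac ws=\mathcal MW:=\int_0^1t\,(\dv_yW)(x,ty)\,dt.
\end{equation}
We regard $S_{\rm en}=S_{\rm en}(s)$ as a function on $\D$, and set ${\bf a}:=\nu_{\rm en}(s){\bf e}_s$ and ${\bf b}:=u_r^{\rm en}(s){\bf e}_s$.

\begin{lemma}\label{lem-data}
Under \eqref{compat}, $\|(S_{\rm en}-S_0,{\bf a},{\bf b})\|_{1,\alpha,\D}\le C\sigma$.
\end{lemma}

\begin{proof}
Let $\phi\in C^\alpha(\overline\D)$ vanish at $0$, and let $\Theta$ be a smooth function of ${\bf e}_s$. For $0<|y'|\le|y|$,
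\begin{equation}\label{axis}
|\phi(y')|\,|\Theta(y)-\Theta(y')|\le C[\phi]_\alpha|y'|^\alpha\min\Big\{1,\frac{|y-y'|}{|y'|}\Big\}\le C[\phi]_\alpha|y-y'|^\alpha .
\end{equation}
Hence $\|\phi\Theta\|_{0,\alpha,\D}\le C\|\phi\|_{0,\alpha,\D}$. We apply this to $\nabla_yS_{\rm en}=S_{\rm en}'{\bf e}_s$, and to the first formula in \eqref{radial} with $w=\nu_{\rm en}$ or $w=u_r^{\rm en}$. In the latter case $w/s=\int_0^1w'(ts)\,dt$ is $C^\alpha$, and $w'-w/s$ vanishes at $0$.
\end{proof}

\emph{(i) The equations along streamlines.} Let $Y=R(x,s){\bf e}_s\in C^2(\overline Q)$ be a radial field with $Y(0,y)=y$, $\partial_sR>0$ and $R<1$. The streamlines that enter at radius $s$ will lie on the surface $r=R(x,s)$. Set
\begin{equation}\label{def-Phi}
\begin{gathered}
\Phi(x,y):=(x,Y(x,y)),\qquad g_D(x):=R(x,\tfrac12),\\
\lambda:=\mathcal MY=R/s,\qquad J:=\det D_yY=\lambda\,\partial_sR .
\end{gathered}
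\end{equation}
Then $\Phi$ is a diffeomorphism of $\overline Q$ onto $\overline{\Ng}$. Given positive $C^1$ functions $\varrho,U$ on $\overline Q$ that depend only on $(x,s)$, we set $P:=S_{\rm en}\varrho^\gamma$ and define an axisymmetric $C^1$ flow by
\begin{equation}\label{flow}
(\rho,p)\circ\Phi=(\varrho,P),\qquad {\bf u}\circ\Phi=\big(U,\ U\partial_xY+\lambda^{-1}{\bf a}^\perp\big),
\end{equation}
where $(a_1,a_2)^\perp=(-a_2,a_1)$. Thus $(u_x,u_r,u_\theta)\circ\Phi=(U,\,U\partial_xR,\,\nu_{\rm en}/\lambda)$.

\begin{lemma}\label{lem-equiv}
The flow \eqref{flow} satisfies \eqref{Euler} and conditions {\rm(c)--(e)} of Problem \ref{prob} if and only if, for some function $m=m(y)$,
\begin{equation}\label{alg}
\varrho UJ=m,\qquad \frac{U^2}{2}\big(1+|\partial_xY|^2\big)+\frac{|{\bf a}|^2}{2\lambda^2}+\frac{\gamma}{\gamma-1}S_{\rm en}\varrho^{\gamma-1}=B_0
\end{equation}
in $Q$, and
\begin{equation}\label{bvp}
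\left\{
\begin{aligned}
\partial_x(U\partial_xY)+\frac{\lambda}{m}\nabla_yP-\frac{(\mathcal M{\bf a})\,{\bf a}}{U\lambda^3}&=0&&\text{in }Q,\\
P-p_0&=0&&\text{on }\{s=\tfrac12\},\\
U\partial_xY-{\bf b}&=0&&\text{on }\{x=0\}.
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, it suffices to compute away from the axis. For any function $f(x,r)$, the chain rule gives
\[
({\bf u}\cdot\nabla f)\circ\Phi=U\partial_x(f\circ\Phi),\qquad (\partial_rf)\circ\Phi=\frac{\partial_s(f\circ\Phi)}{\partial_sR}.
\]
Since $(u_r/u_x)\circ\Phi=\partial_xR$ and $sJ=R\,\partial_sR$, it also gives
\[
\partial_x(sJ\varrho U)=\partial_sR\,\big[\partial_x(r\rho u_x)+\partial_r(r\rho u_r)\big]\circ\Phi=sJ\,\dv(\rho{\bf u})\circ\Phi.
\]
So \eqref{alg} is equivalent to $\dv(\rho{\bf u})=0$ and $B\equiv B_0$. Assume these from now on. Then the last equation in \eqref{Euler} holds, and the momentum equation reads ${\bf E}:=({\bf u}\cdot\nabla){\bf u}+\nabla p/\rho={\bf 0}$.

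Neither $S\circ\Phi=S_{\rm en}(s)$ nor $(ru_\theta)\circ\Phi=s\nu_{\rm en}(s)$ depends on $x$. Therefore
\begin{equation}\label{transport}
{\bf E}\cdot{\bf e}_\theta=\frac{{\bf u}\cdot\nabla(ru_\theta)}{r}=0,\qquad
{\bf E}\cdot{\bf u}={\bf u}\cdot\nabla B-\frac{\rho^{\gamma-1}}{\gamma-1}\,{\bf u}\cdot\nabla S=0 .
\end{equation}
As $u_x>0$, the vector ${\bf E}$ vanishes if and only if its radial component
\begin{equation}\label{Er}
{\bf E}\cdot{\bf e}_r=(u_x\partial_x+u_r\partial_r)u_r+\frac{\partial_rp}{\rho}-\frac{u_\theta^2}{r}
\end{equation}
does. Using $\varrho U\partial_sR=m/\lambda$, we find
\[
({\bf E}\cdot{\bf e}_r)\circ\Phi=U\Big[\partial_x(U\partial_xR)+\frac\lambda m\,\partial_sP-\frac{\nu_{\rm en}^2}{sU\lambda^3}\Big].
\]
The bracket times ${\bf e}_s$ is the left side of the first equation in \eqref{bvp}.

Finally, $u_r=g_D'u_x$ on $r=g_D(x)$, and $\Phi(0,y)=(0,y)$ and $\lambda=1$ at $x=0$. So (c) and (d) reduce to the boundary conditions in \eqref{bvp}.
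\end{proof}

\emph{(ii) The algebraic equations.} Consider the scalar equation
\[
\frac{\xi_1^2(1+\xi_2)}{2\varrho^2}+\frac{\xi_3}{2}+\frac{\gamma}{\gamma-1}\xi_4\varrho^{\gamma-1}=B_0 .
\]
It holds at $\varrho=\rho_0$, $\xi=\xi^0:=(\rho_0u_0,0,0,S_0)$. At this point the derivatives of its left side in $\varrho$ and $\xi_1$ are $c_0^2\beta^2/\rho_0>0$ and $u_0/\rho_0$. Hence, for $\xi$ near $\xi^0$, it has a unique root $\varrho=H(\xi)$ near $\rho_0$. The function $H$ is real analytic, and
\begin{equation}\label{dH}
\partial_{\xi_1}H(\xi^0)=-\frac{u_0}{c_0^2\beta^2}.
\end{equation}
Near the background state, \eqref{alg} is therefore solved by
\begin{equation}\label{def-rho}
\varrho=H\Big(\frac mJ,\,|\partial_xY|^2,\,\frac{|{\bf a}|^2}{\lambda^2},\,S_{\rm en}\Big),\qquad U=\frac{m}{J\varrho},\qquad P=S_{\rm en}\varrho^\gamma .
\end{equation}

\emph{(iii) A single unknown.} We look for both $Y$ and $m$ in terms of one radial field $W$:
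\begin{equation}\label{def-W}
Y(x,y)=y+W(x,y)-W(0,y),\qquad m(y)=\rho_0u_0\big(1-\dv_yW(0,y)\big).
\end{equation}
With this choice, the terms containing $W(0,y)$ cancel in the linearization of $m/J$.

For $k=0,1,2$, let $\A^k$ be the Banach space of scalar or vector valued functions
\[
f(x,y)=f_\infty(y)+e^{-x}\tilde f(x,y),\qquad \|f\|_{\A^k}:=\|f_\infty\|_{k,\alpha,\D}+\|\tilde f\|_{k,\alpha,Q}<\infty .
\]
It embeds in $C^{k,\alpha}(\overline Q)$ and contains $C^{k,\alpha}(\overline\D)$. Define
\begin{align*}
\mathcal H&:=\{h\in C^{1,\alpha}(\overline\D):\ h\text{ is a radial field},\ h=0\text{ and }Dh=0\text{ on }\partial\D\},\\
\mathcal X&:=\{W\in\A^2:\ W\text{ is a radial field},\ \partial_xW(0,\cdot)\in\mathcal H\}.
\end{align*}

\begin{theorem}\label{thm-W}
There is $\sigma_*>0$, with the same dependence as $C$, such that if \eqref{compat} holds and $\sigma\le\sigma_*$, then there is $W\in\mathcal X$ for which the functions given by \eqref{def-W} and \eqref{def-rho} solve \eqref{bvp} and satisfy
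\begin{equation}\label{est-W}
\|W\|_{\A^2}+\|(\varrho,U,P)-(\rho_0,u_0,p_0)\|_{\A^1}\le C\sigma .
\end{equation}
\end{theorem}

\section{The linearized problem}\label{sec-lin}

Let $\mathcal Y$ be the Banach space of triples $(f,g,h)$, where $f\in\A^0$ is a radial field, $g=g(x)\in\A^1$ is a scalar function with $g'(0)=0$, and $h\in\mathcal H$. Set $\mathcal L:=\beta^2\partial_{xx}+\Delta_y$ and
\[
\mathcal TW:=\big(\mathcal LW,\ \dv_yW|_{s=1/2},\ \partial_xW|_{x=0}\big).
\]
This is a bounded operator from $\mathcal X$ to $\mathcal Y$. The condition $g'(0)=0$ holds because $D_y\partial_xW(0,\cdot)=0$ on $\partial\D$.

\begin{proposition}\label{prop-lin}
$\mathcal T:\mathcal X\to\mathcal Y$ is an isomorphism.
\end{proposition}

Write $\mathcal BV:=\partial_{\bf n}V+2V$, where ${\bf n}$ is the outward unit normal, and $Z_a(t):=(t-a,t+a)\times\D$. We use two standard facts \cite[Section 6.7, in particular Lemma 6.29 and Theorem 6.31]{GT}.
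\begin{itemize}
\item[(S1)] Let $\Omega$ be a smooth bounded domain, $f\in C^\alpha(\overline\Omega)$ and $G\in C^{1,\alpha}(\overline\Omega)$. The problem $\mathcal LV=f$ in $\Omega$, $\mathcal BV=G$ on $\partial\Omega$ has a unique solution $V\in C^{2,\alpha}(\overline\Omega)$. The same is true for $\Delta_y$ in $\D$.
\item[(S2)] If $V\in C^{2,\alpha}(\overline{Z_2(t)})$ satisfies $\mathcal LV=f$ in $Z_2(t)$ and $\mathcal BV=G$ on $\{s=\frac12\}$, then
\[
\|V\|_{2,\alpha,Z_1(t)}\le C\big(\|V\|_{C^0(Z_2(t))}+\|f\|_{0,\alpha,Z_2(t)}+\|G\|_{1,\alpha,Z_2(t)}\big).
\]
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop-lin}]
By \eqref{radial}, a radial field satisfies $\mathcal BW=2(\dv_yW)\,y$ on $\{s=\frac12\}$. So $\mathcal TW=(f,g,h)$ means
\begin{equation}\label{lin}
\mathcal LW=f\ \text{ in }Q,\qquad \mathcal BW=2g(x)y\ \text{ on }\{s=\tfrac12\},\qquad \partial_xW=h\ \text{ on }\{x=0\}.
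\end{equation}
This is a scalar problem for each Cartesian component of $W$. By the bounded inverse theorem, it suffices to show that $\mathcal T$ is bijective.

{\bf 1.} \emph{(Barrier and injectivity)} The function $\omega:=e^{-x}(1-s^2)$ satisfies $|\nabla\omega|=e^{-x}(1+s^2)$. Hence, in $\R\times\overline\D$ and for every unit vector ${\bf n}$,
\begin{equation}\label{barrier}
\mathcal L\omega\le-3e^{-x},\qquad \partial_{\bf n}\omega+2\omega\ge e^{-x}(1-3s^2)\ge\tfrac14e^{-x}.
\end{equation}
A function $V$ with $\mathcal LV>0$ in a domain and $\mathcal BV<0$ on its boundary cannot attain a positive maximum in the closure.

Let $\mathcal TW=0$, and let $V$ be a component of $W$, extended evenly in $x$. It is a bounded $C^2$ solution of $\mathcal LV=0$, $\mathcal BV=0$ in $\R\times\D$. For $\varepsilon>0$, the functions $\pm V-\varepsilon(\omega(x,y)+\omega(-x,y))$ are negative for large $|x|$, and by \eqref{barrier} they attain no positive maximum. So they are nonpositive, and letting $\varepsilon\to0$ gives $V=0$.

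{\bf 2.} \emph{(Reduction of the data)} Let $(f,g,h)\in\mathcal Y$. By (S1), there is $W_\infty\in C^{2,\alpha}(\overline\D)$ with $\Delta_yW_\infty=f_\infty$ and $\mathcal BW_\infty=2g_\infty y$. By uniqueness it is a radial field, so $W_\infty\in\mathcal X$.

Next, extend $h$ by zero to a field in $C^{1,\alpha}(\R^2)$. Take a rotation invariant $\eta\in C_0^\infty(\R^2)$ with integral one, and use the classical lifting
\[
W_{\rm en}(x,y):=x\int_{\R^2}h(y-xz)\,\eta(z)\,dz .
\]
This is a radial field with $\partial_xW_{\rm en}(0,\cdot)=h$. Integration by parts shows that each of its first derivatives has the form $\int h(y-xz)\tilde\eta(z)\,dz$, with $\tilde\eta=\partial_i\eta$ or $\tilde\eta=\eta-\dv(z\eta)$. These derivatives are therefore $C^{1,\alpha}$ up to $x=0$. So $\chi W_{\rm en}\in\mathcal X$ for a smooth, compactly supported $\chi(x)$ that equals one near $x=0$.

After subtracting $\mathcal T(W_\infty+\chi W_{\rm en})\in\mathcal Y$ from $(f,g,h)$, we may assume that $f_\infty=0$, $g_\infty=0$ and $h=0$.

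{\bf 3.} \emph{(Surjectivity)} Extend $f$ and $G:=2g(x)y$ evenly in $x$. Since $g'(0)=0$, there is $K>0$ with
\[
\|f\|_{0,\alpha,Z_2(t)}+\|G\|_{1,\alpha,Z_2(t)}\le Ke^{-|t|}\qquad\text{for all }t\in\R.
\]
For $\ell\in\mathbb N$, choose a smooth bounded domain $\Omega_\ell$ with $Z_\ell(0)\subset\Omega_\ell\subset\R\times\D$ that is invariant under $x\mapsto-x$ and under $O(2)$. Let $W_\ell$ solve $\mathcal LW_\ell=f$, $\mathcal BW_\ell=G$ in $\Omega_\ell$, as given by (S1). By uniqueness, $W_\ell$ is a radial field and is even in $x$.

For each component $V$ of $W_\ell$, \eqref{barrier} shows that $\pm V-5K\omega$ has no positive maximum. Thus $|V|\le5Ke^{-x}$, and (S2) yields
\[
\|W_\ell\|_{2,\alpha,Z_1(t)}\le CKe^{-t}\qquad\text{for }0\le t\le\ell-2 .
\]
A subsequence converges locally in $C^2$ to a radial field $W$ with $e^xW\in C^{2,\alpha}(\overline Q)$ and $\partial_xW(0,\cdot)=0$. Then $W\in\mathcal X$, and $W$ solves \eqref{lin}.
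\end{proof}

\section{Free boundary problem in the infinitely long cylinder}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm-W}}\label{sub-ift}

The triples $d=(S_{\rm en}-S_0,\nu_{\rm en},u_r^{\rm en})$ that satisfy \eqref{compat} form a Banach space $\mathcal D$ with norm $\sigma$. For small $(W,d)\in\mathcal X\times\mathcal D$, let $\mathcal F(W,d)$ be the triple of left sides in \eqref{bvp}, computed from \eqref{def-W}, \eqref{def-Phi} and \eqref{def-rho}. Note that $\mathcal F(0,0)=0$.

{\bf 1.} \emph{($\mathcal F$ is a $C^1$ map into $\mathcal Y$)} The identity
\[
fg=f_\infty g_\infty+e^{-x}\big(f_\infty\tilde g+\tilde fg_\infty+e^{-x}\tilde f\tilde g\big)
\]
shows that $\|fg\|_{\A^k}\le C\|f\|_{\A^k}\|g\|_{\A^k}$. Consequently, if $F$ is real analytic near $\xi$, its Taylor series defines a smooth map $f\mapsto F(\xi+f)$ from a neighborhood of zero in $\A^k$ to $\A^k$. Differentiation and $\mathcal M$ are bounded from $\A^{k+1}$ to $\A^k$, and the traces on $\{x=0\}$ and $\{s=\frac12\}$ are bounded. By Lemma \ref{lem-data}, it follows that $m,\lambda,J,\varrho,U,P\in\A^1$ and $\mathcal F\in\A^0\times\A^1\times C^{1,\alpha}(\overline\D)$ depend smoothly on $(W,d)$. The first and third components of $\mathcal F$ are radial fields, and the second is a function of $x$.

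It remains to check the conditions on the circle $\{x=0,\ s=\frac12\}$. There $\partial_xY=0$ and $D_y\partial_xY=0$, because $W\in\mathcal X$. Hence the $x$-derivatives of $J$, $|\partial_xY|^2$ and $\lambda$ vanish on this circle, and so does $\partial_xP$ by \eqref{def-rho}. Also $U\partial_xY|_{x=0}-{\bf b}\in\mathcal H$, by \eqref{compat}. Thus $\mathcal F$ takes values in $\mathcal Y$.

{\bf 2.} \emph{(The derivative)} Let a dot denote the derivative at $(0,0)$ in the direction $(W,0)$. By \eqref{def-W},
\[
\dot J=\dv_yW-\dv_yW(0,\cdot),\qquad \dot m=-\rho_0u_0\dv_yW(0,\cdot),
\]
so the derivative of $m/J$ is $-\rho_0u_0\dv_yW$. The other three arguments of $H$ in \eqref{def-rho} have derivative zero. Then \eqref{dH} gives
\[
\dot P=c_0^2\dot\varrho=\frac{\rho_0u_0^2}{\beta^2}\dv_yW .
\]
The matrix $D_yW$ is symmetric by \eqref{radial}, so $\nabla_y\dv_yW=\Delta_yW$. We obtain
\[
D_W\mathcal F(0,0)W=\Big(\frac{u_0}{\beta^2}\mathcal LW,\ \ \frac{\rho_0u_0^2}{\beta^2}\dv_yW\big|_{s=1/2},\ \ u_0\,\partial_xW\big|_{x=0}\Big).
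\]
This is $\mathcal TW$ with its components multiplied by positive constants. By Proposition \ref{prop-lin}, $D_W\mathcal F(0,0)$ is an isomorphism.

{\bf 3.} \emph{(Conclusion)} By the implicit function theorem \cite[Theorem 4.B]{Z}, the zeros of $\mathcal F$ near $(0,0)$ form the graph of a $C^1$ map $d\mapsto W(d)$ with $W(0)=0$. This map and the maps of Step 1 are Lipschitz near the origin, which gives \eqref{est-W}. The constants have the stated dependence because $\mathcal F$ and the spaces depend only on $(u_0,\rho_0,p_0)$, $\gamma$ and $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm-main}(a)}

Let $W$ be given by Theorem \ref{thm-W}. Then $\|Y-y\|_{2,\alpha,Q}\le C\sigma$, and hence $\|g_D-\frac12\|_{2,\alpha,\R^+}\le C\sigma$. For small $\sigma_1\le\sigma_*$, we have $\partial_sR>0$, $R<1$, $\varrho>0$, $U>0$ and $|D\Phi-I|\le\frac12$. Since $Q$ is convex, $\Phi^{-1}$ has Lipschitz constant at most $2$. Thus $D(\Phi^{-1})=(D\Phi)^{-1}\circ\Phi^{-1}$ is bounded in $C^\alpha$. As $\Phi$ preserves $x$, we get
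\begin{equation}\label{compose}
\|f\circ\Phi^{-1}\|_{1,\alpha,\Ng\cap\{x>L\}}\le C\|f\|_{1,\alpha,Q\cap\{x>L\}}\qquad\text{for all }L\ge0 .
\end{equation}

Define $({\bf u},\rho,p)$ by \eqref{flow}. The estimate \eqref{est-a} follows from \eqref{est-W}, Lemma \ref{lem-data} and \eqref{compose} with $L=0$. Condition (a) of Problem \ref{prob} holds because $Y(0,y)=y$. Condition (b) follows from \eqref{est-a} and $u_0<c_0$, after decreasing $\sigma_1$. Lemma \ref{lem-equiv} gives \eqref{Euler} and conditions (c)--(e). Since $u_x>0$ and the outer gas is at rest, $r=g_D(x)$ is a contact discontinuity in the sense of Definition \ref{def-cd}. \qed

\subsection{Proof of Theorem \ref{thm-main}(b)}

Write $W=W_\infty+e^{-x}\tilde W$. The transversal field $u_r{\bf e}_r$, viewed as a vector in $\R^2$, satisfies
\[
(u_r{\bf e}_r)\circ\Phi=U\partial_xY=e^{-x}\,U(\partial_x\tilde W-\tilde W).
\]
By \eqref{est-W} and \eqref{compose},
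\[
\|u_r{\bf e}_r\|_{1,\alpha,\Ng\cap\{x>L\}}\le C\sigma e^{-L}.
\]
Restricting to the half plane $\theta=0$ bounds the first term in \eqref{est-b}. The second term is bounded by the first, up to a constant, because \eqref{Er} vanishes:
\[
\partial_rp-\frac{\rho u_\theta^2}{r}=-\rho\,(u_x\partial_x+u_r\partial_r)u_r .
\]
This completes the proof of Theorem \ref{thm-main}. \qed

\subsection{A complement on uniqueness}

The next statement is not part of \cite[Theorem 2.1]{BP3} and was not used above. It shows that, for small $\sigma$, every axisymmetric solution obeying \eqref{est-a} satisfies \eqref{est-b}. This includes the solution constructed in \cite{BP3}.

\begin{proposition}
There is $\delta>0$, with the same dependence as $C$, such that if \eqref{compat} holds and $\sigma\le\delta$, then Problem \ref{prob} has at most one axisymmetric solution for which the left side of \eqref{est-a} is at most $\delta$.
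\end{proposition}

\begin{proof}
Replace $\A^k$ by the Banach algebra $C^{k,\alpha}(\overline Q)$ in the definitions of $\mathcal X$ and $\mathcal Y$. Proposition \ref{prop-lin} still holds: keep Step 1, omit $W_\infty$ in Step 2, and in Step 3 drop the exponential factors and use the barrier $1-s^2$. Section \ref{sub-ift} then shows that $\mathcal F(\cdot,d)$ has only one small zero in the new space $\mathcal X$. So it suffices to show that a solution as in the statement comes from such a zero.

Let $z=(x_2,x_3)$, $j:=\rho u_x/(\rho_0u_0)$ and $q:=2\int_0^1t\,j(x,tz)\,dt$. Then $\|q-1\|_{1,\alpha}\le C\delta$. Since $r^2q=2\int_0^rtj\,dt$, the continuity equation gives
\[
z\,\partial_xq=-\frac{2\rho u_r}{\rho_0u_0}\,{\bf e}_r,\qquad z\otimes\nabla_zq=2(j-q)\,{\bf e}_r\otimes{\bf e}_r .
\]
Both right sides are $O(\delta)$ in $C^{1,\alpha}$. For the first, $u_r{\bf e}_r$ is the average of the transversal velocity and its mirror image in the plane $x_3=0$. For the second, $\phi:=j-q$ vanishes on the axis, and so does $D\phi$ by symmetry. With $\Theta={\bf e}_r\otimes{\bf e}_r$, we have
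\[
D(\phi\Theta)=\Theta\,D\phi+rD\Theta\ {\bf e}_r\cdot\int_0^1\nabla_z\phi(x,tz)\,dt ,
\]
and \eqref{axis} applies to each term, with $x$ as an additional variable. It follows that $qz$ and $T:=\sqrt q\,z$ differ from $z$ by $O(\delta)$ in $C^{2,\alpha}$.

The function $|T|^2=r^2q$ is constant along streamlines, and in particular on $r=g_D(x)$. Hence $Y(x,\cdot):=T(x,\cdot)^{-1}\circ T(0,\cdot)$ is the streamline map of the solution, and $\|Y-y\|_{2,\alpha,Q}\le C\delta$. By \eqref{transport}, $S$ and $ru_\theta$ are constant along streamlines, so the solution has the form \eqref{flow}. Set
\[
W:=Y-y+\tfrac12\big(1-q(0,y)\big)y .
\]
Then $\|W\|_{2,\alpha,Q}\le C\delta$ and $\partial_xW(0,\cdot)={\bf b}/u_x(0,\cdot)\in\mathcal H$. Moreover, \eqref{def-W} holds with $m=\rho u_x(0,\cdot)$, because $\dv_z(qz)=2j$. Lemma \ref{lem-equiv} and the uniqueness of the root $H$ now give $\mathcal F(W,d)=0$.
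\end{proof}

\end{document}
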